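\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title{A Short Proof That Symmetric Thresholds Are Optimal for Causal
Sampling of Continuous Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sensor watches a continuous Markov process and chooses when to report it
to a remote estimator, subject to a limit on the average number of samples
or bits per second. Guo and Kostina showed that, for a class of processes
with symmetric innovations, the mean-square error is minimized by sampling
when the innovation reaches one of two symmetric thresholds and sending its
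sign. We give a short, self-contained proof. It replaces majorization
theory and real induction by one elementary inequality for the probability
of an interval. Applied to a competing policy, the inequality gives the
converse. Applied to two nested time grids, it constructs the thresholds
as a monotone limit. The proof covers finite and infinite horizons, and it
shows that the Markov assumption on the sampling times is unnecessary.
\end{abstract}

\begin{IEEEkeywords}
Event-triggered sampling, remote estimation, causal source coding,
stochastic order, inverse first-passage problem.
\end{IEEEkeywords}

\section{Introduction}
\subsection{System model and problem setup}
Let $\{X_t\}_{0\le t<T}$ be a real-valued process with $X_0=0$, where
$T\in(0,\infty]$, and let $\{\cF_t\}$ be its completed natural filtration.
A \emph{sampling policy} is a sequence of stopping times
\begin{equation}
0=\tau_0\le\tau_1\le\tau_2\le\cdots,
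\end{equation}
with $\tau_i=\infty$ if no $i$-th sample is taken before $T$. Write $N_t$
for the number of $i\ge1$ with $\tau_i<t$. At time $\tau_i$ the encoder
sends an $\cF_{\tau_i}$-measurable codeword $U_i$ of length
$\ell(U_i)\ge1$ bits, which arrives instantly and without error. The
decoder forms a real-time estimate $\hat X_t$ from the codewords, their
arrival times, and the fact that no further codeword has arrived. The rate
constraint is
\begin{equation}\label{rate}
\limsup_{t\uparrow T}\frac1t\,\EE\Big[\sum_{i=1}^{N_t}\ell(U_i)\Big]\le R,
\end{equation}
and the mean-square error (MSE) is
\begin{equation}\label{mse}
\limsup_{t\uparrow T}\frac1t\int_0^t\EE\big[(X_v-\hat X_v)^2\big]\,dv.
\end{equation}
For $T<\infty$ these are ordinary averages over the horizon.

\subsection{The class of processes}
Let $m_t(x,s)\triangleq\EE[X_t|X_s=x]$. The \emph{innovation} after a
stopping time $\tau$ is $\tilde X_t\triangleq X_t-m_t(X_\tau,\tau)$,
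$t\ge\tau$. Our assumptions are those of Guo and Kostina~\cite{GK}.
\begin{itemize}
\item[(i)] The source is strong Markov.
\item[(ii)] Its paths are continuous.
\item[(iii)] For every stopping time $\tau$, given $\tau=s$, the
innovation is a Markov process independent of $\cF_\tau$, and
\begin{equation}\label{linear}
\tilde X_t=q_t(u)\tilde X_u+V_t(u,s),\quad s\le u\le t.
\end{equation}
Here $q$ is deterministic with $q_u(u)=1$. The noise $V_t(u,s)$ is
continuous in $t$, and for $t>u$ it has an even, quasi-concave pdf.
\end{itemize}
We read these conditions as they are used in \cite[Appendix~B]{GK}. The
noise $V_t(u,s)$ is independent of the past $\cF_u$, as in the convolution
step of \cite[Lemma~5]{GK}. The law of the innovation given $\tau=s$
depends on $s$ alone, and not on the stopping rule. The Wiener and
Ornstein--Uhlenbeck processes are the basic examples.

\subsection{Context}
The main difficulty is that silence carries information, so the best
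decoder depends on the sampling policy. In \emph{discrete time}, Hajek,
Mitzel and Yang~\cite{HMY} and Lipsa and Martins~\cite{LM} overcame this
by majorization. In \emph{continuous time}, Rabi, Moustakides and
Baras~\cite{RMB} and Nar and Ba\c{s}ar~\cite{NB} found the best sampling
policies for a decoder that ignores silence. Guo and Kostina~\cite{GK}
proved that the sampler and the decoder are jointly optimized by symmetric
thresholds, for all sources satisfying (i)--(iii). Theirs is the only proof
of this theorem that we know. It replaces a given policy by a threshold
policy whose sampling times have the same law. It then compares the
conditional pdfs of the two errors, using three majorization lemmas from
\cite{HMY}, \cite{LM} and an induction over the real time axis.

The existence of the matching thresholds is asserted in \cite{GK} in one
sentence. It is an instance of the \emph{inverse first-passage problem},
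which Anulova~\cite{An} solved for the Wiener process by matching the law
on a grid and passing to a subsequence. Chen et al.~\cite{CCCS} and Klump
and Savov~\cite{KS} treated more general processes. Ekstr\"om and
Janson~\cite{EJ} and Beiglb\"ock et al.~\cite{BEES} connected the problem
to optimal stopping. Klump and Kolb~\cite{KK} studied Anulova's scheme
through stochastic orders.

\subsection{Contribution}
We prove the two main theorems of \cite{GK}, numbered 1 and 3 there, using
only basic measure-theoretic probability. The point is that majorization,
which compares two distributions on all Borel sets, is more than the
problem requires. Intervals suffice. For intervals, the comparison is an
ordinary induction along a time grid (Lemma~\ref{compare}). The same
comparison shows that the grid thresholds increase when the grid is
refined, so their pointwise limit supplies the matching thresholds
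(Lemma~\ref{limit}). No rearrangement inequality, conditional pdf of the
error, or real induction is needed.

Several ingredients are borrowed. Matching the law of the sampling times
is the strategy of \cite{GK}, following \cite{HMY}, \cite{LM}. The interval
comparison is a variant of Birnbaum's peakedness order~\cite{Bi}. The grid
policy is Anulova's~\cite{An}. One-sided versions of its recursion and of
formula \eqref{bn} appear in \cite{EJ}, and ordering arguments for it
appear in \cite{KK}, \cite{KS}. That a path touching the threshold also
crosses it is a known fact \cite{CCCS}; we adapt the argument
in~\cite{EJ}. Our addition is the comparison with an arbitrary stopping
time and an arbitrary estimate, and its use for both the converse and the
construction. Nothing from these papers is used without proof.

\subsection{Paper organization}
Section~\ref{freq} treats a constraint on the sampling frequency, and
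Section~\ref{bits} deduces the result for a constraint on the rate. The
main proof is in Appendix~\ref{pfmain}.

\subsection{Notation}
We write $\EE[Z;A]$ for the expectation of $Z$ times the indicator of $A$,
and $x^i$ for $(x_1,\dots,x_i)$. The infimum of the empty set is $\infty$.
We abbreviate ``lower semicontinuous'' to lsc.

\section{Causal frequency-constrained sampling}\label{freq}
\subsection{Causal frequency-constrained code}
In this section the encoder sends the exact samples $X_{\tau_i}$, and
\eqref{rate} is replaced by
\begin{equation}\label{frequency}
\limsup_{t\uparrow T}\frac{\EE[N_t]}{t}\le F.
\end{equation}
For $t\in[\tau_i,\tau_{i+1})$, the minimum MSE (MMSE) decoder outputs
\begin{equation}\label{mmse}
\bar X_t=\EE\big[X_t\,\big|\,\{X_{\tau_j}\}_{j=1}^i,\tau^i,t<\tau_{i+1}\big].
\end{equation}
The policies admitted in \cite{GK} satisfy three conditions for every $i$.
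\begin{itemize}
\item[(iv)] The interval $[\tau_i,\tau_{i+1})$, truncated at $T$, has
finite expected length and finite expected integrated squared error.
\item[(v)] Given $\tau_i$, the time $\tau_{i+1}$ is independent of
$\cF_{\tau_i}$.
\item[(vi)] Given $\tau_i=s$, the law of $\tau_{i+1}$ has a density on
$[s,T)$.
\end{itemize}

\begin{definition}[Distortion-frequency function]\label{dff}
$\underline D(F)$ is the infimum of the MSE of the decoder \eqref{mmse}
over policies satisfying \eqref{frequency} and (iv)--(vi). A policy that
attains it is called optimal.
\end{definition}

\subsection{Optimal causal sampling policy}
A \emph{symmetric threshold policy} has $\sigma_0=0$ and
\begin{equation}\label{threshold}
\sigma_{i+1}=\inf\big\{t\ge\sigma_i\colon
|X_t-m_t(X_{\sigma_i},\sigma_i)|\ge a_i(t,\sigma_i)\big\},
\end{equation}
where $a_i(t,s)\in[0,\infty]$ is a deterministic Borel function that is
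lsc in $t\in(s,T)$. An infinite threshold means that no sample is taken at
that time.

\begin{theorem}\label{main}
Let the source satisfy (i)--(iii), with $T$ finite or infinite. Let
$\{\tau_i\}$ satisfy (vi) and have a finite sampling frequency. There is a
symmetric threshold policy $\{\sigma_i\}$ satisfying (v) and (vi) such
that, for every $i$,
\begin{enumerate}
\item $(\sigma_i,\sigma_{i+1})$ has the same law as $(\tau_i,\tau_{i+1})$;
\item for every $t<T$ and every $\cF_{\tau_i}$-measurable estimate $\xi$,
\begin{multline}\label{dominate}
\EE\big[(X_t-m_t(X_{\sigma_i},\sigma_i))^2;\,\sigma_i\le t<\sigma_{i+1}\big]\\
\le\EE\big[(X_t-\xi)^2;\,\tau_i\le t<\tau_{i+1}\big].
\end{multline}
\end{enumerate}
The new policy has the same sampling frequency and no larger MSE, and it
satisfies (iv) if the given one does. Hence $\underline D(F)$ is the
infimum over symmetric threshold policies, and any optimal policy can be
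replaced by an optimal one of the form \eqref{threshold}.
\end{theorem}
\begin{proof}
Appendix~\ref{pfmain}.
\end{proof}

This contains \cite[Theorem~1]{GK}. As there, optimality is established by
replacement, and no claim is made that the infimum is attained or that a
minimizer is unique.

\begin{remark}
The given policy need not satisfy (v). Thus (v) can be deleted from
Definition~\ref{dff} without changing $\underline D(F)$. In
\cite[Appendix~A]{GK} this is shown under an extra convexity hypothesis.
\end{remark}

Two properties of threshold policies complete the description. Silence does
not change the estimate, and the innovation does not overshoot.

\begin{corollary}\label{decoder}
Under a symmetric threshold policy, the MMSE decoder \eqref{mmse} is
$\bar X_t=m_t(X_{\sigma_i},\sigma_i)$ for $t\in[\sigma_i,\sigma_{i+1})$.
\end{corollary}
\begin{proof}
Appendix~\ref{pfdecoder}.
\end{proof}

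\begin{corollary}\label{overshoot}
Under a symmetric threshold policy satisfying (vi), almost surely on
$\{\sigma_{i+1}<T\}$,
\begin{equation}\label{recover}
X_{\sigma_{i+1}}=m_{\sigma_{i+1}}(X_{\sigma_i},\sigma_i)
\pm a_i(\sigma_{i+1},\sigma_i).
\end{equation}
\end{corollary}
\begin{proof}
Appendix~\ref{pfovershoot}.
\end{proof}

\section{Causal rate-constrained sampling}\label{bits}
\subsection{Causal rate-constrained code}
We return to the constraint \eqref{rate}. For $t\in[\tau_i,\tau_{i+1})$,
the MMSE decoder is now $\hat X_t=\EE[X_t|U^i,\tau^i,t<\tau_{i+1}]$.

\begin{definition}[Distortion-rate function]
$D(R)$ is the infimum of \eqref{mse} over codes satisfying \eqref{rate}
and (iv)--(vi).
\end{definition}

\subsection{Optimal causal codes}
\begin{definition}[Sign-of-innovation (SOI) code \cite{GK}]
The encoder follows a symmetric threshold policy satisfying (iv)--(vi). At
each sampling time it sends one bit, the sign in \eqref{recover}.
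\end{definition}

\begin{theorem}\label{soi}
Let the source satisfy (i)--(iii), with $T$ finite or infinite. Then
$D(R)=\underline D(R)$, and $D(R)$ is the infimum over SOI codes. The SOI
code built on an optimal symmetric threshold policy for $F=R$ attains
$D(R)$.
\end{theorem}
\begin{proof}
Take any code admitted in the definition of $D(R)$. Since
$\ell(U_i)\ge1$, its sampling frequency is at most $R$. On
$\{\tau_i\le t<\tau_{i+1}\}$, its estimate $\hat X_t$ coincides with an
$\cF_{\tau_i}$-measurable variable. Summing \eqref{dominate} over $i$
gives a threshold policy with frequency at most $R$ and no larger MSE,
which satisfies (iv)--(vi). Thus $D(R)\ge\underline D(R)$.

For achievability, \eqref{recover} lets the decoder of an SOI code recover
every sample recursively. The code therefore has the MSE of its sampling
policy, and its rate equals the sampling frequency. By Theorem~\ref{main},
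the infimum of these MSEs is $\underline D(R)$.
\end{proof}

\section{Conclusion and discussion}
The optimality of symmetric thresholds, and with it that of the SOI code,
follows from a comparison of interval probabilities on a grid and a
monotone limit. The squared error enters the comparison only when
\eqref{peaked} below is integrated. Hence \eqref{dominate} also holds with
the square replaced by any non-negative, non-decreasing function of the
absolute error. We have not revisited the results of \cite{GK} on
time-homogeneous sources, or the calculation of the thresholds for
particular processes.

\appendices
\section{Proof of Theorem~\ref{main}}\label{pfmain}
\subsection{Tools}
We first study a single sampling interval. Condition on the last sample
having been taken at time $s$, and denote the innovation by $Y$. Then $Y$
is continuous, $Y_s=0$, and
\begin{equation}\label{step}
Y_t=q_t(u)Y_u+V_t(u),\quad s\le u\le t<T,
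\end{equation}
with $V_t(u)$ independent of $\cF_u$. Since $Y_s=0$, we may take
$q_t(s)=1$. For $t>s$, the variable $Y_t=V_t(s)$ has a pdf.

\begin{lemma}\label{tools}
The coefficients $q_t(u)$ are nonzero. The process $\{V_t(u)\}_{t\ge u}$
is independent of $\cF_u$ and has the same law as its negative.
\end{lemma}
\begin{proof}
We have $\EE[Y_t|\cF_u]=q_t(u)Y_u$, so the tower property gives
$q_t(u)=q_t(v)q_v(u)$ for $s<u<v<t$. If $q_t(u)=0$, bisection yields
intervals $[u_k,t_k]$ with $q_{t_k}(u_k)=0$ that shrink to a point $w>s$.
Then $Y_{t_k}$ is independent of $Y_{u_k}$. In the limit $Y_w$ is
independent of itself, which is impossible because it has a pdf.

Next, $V_t(u)=q_t(v)V_v(u)+V_t(v)$ for $s\le u<v<t$. For
$u<t_1<\dots<t_k$, the values $V_{t_j}(u)$ are thus linear combinations of
$V_{t_1}(u),V_{t_2}(t_1),\dots$, each of which is symmetric and
independent of the past at its starting time.
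\end{proof}

\subsection{Two technical lemmas}
Let $G$ be a continuous non-increasing function from $[s,T)$ to $[0,1]$
with $G(s)=1$. It will be the survival function of the next sampling time.
Let $\cD_n$ be the set of multiples of $2^{-n}$ in $(s,T)$. For $t>s$, let
$t^{(n)}$ be the last point of $\cD_n\cup\{s\}$ strictly before $t$.

We match $G$ on $\cD_n$ by stopping the paths that are farthest from zero.
For $t\in(s,T)$, define
\begin{subequations}
\begin{align}
H_n(t,r)&\triangleq\PP[\rho_n\ge t,\ |Y_t|\le r],\\
b_n(t)&\triangleq\min\{r\in[0,\infty]\colon H_n(t,r)\ge G(t)\},\label{bn}\\
\rho_n&\triangleq\inf\{t\in\cD_n\colon|Y_t|>b_n(t)\}.
\end{align}
\end{subequations}
This is a recursion over grid cells, because the event
$\{\rho_n\ge t\}=\{\rho_n>t^{(n)}\}$ involves $b_n$ only up to time
$t^{(n)}$. Suppose that this event has probability $G(t^{(n)})$, as it does
in the first cell. Then $H_n(t,\cdot)$ rises continuously from $0$ to
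$G(t^{(n)})\ge G(t)$, so $H_n(t,b_n(t))=G(t)$. For $t\in\cD_n$ this says
that $\PP[\rho_n>t]=G(t)$, and the recursion continues. Thus, for all
$t>s$,
\begin{equation}\label{match}
H_n(t,b_n(t))=G(t),\qquad\PP[\rho_n\ge t]=G(t^{(n)}),
\end{equation}
and $G(t^{(n)})\downarrow G(t)$ as $n\to\infty$.

\begin{lemma}[Comparison]\label{compare}
Let $\eta$ be a stopping time with $\PP[\eta>u]\le G(u)$ for all
$u\in\cD_n$. For every $t>s$, $r\ge0$ and $\cF_s$-measurable $C$,
\begin{equation}\label{before}
\PP[\eta\ge t,\ |Y_t-C|\le r]\le H_n(t,r).
\end{equation}
\end{lemma}
\begin{proof}
We prove \eqref{before} by induction over grid cells, together with the
claim that for $u\in\cD_n\cup\{s\}$ and all $r$ and $C$,
\begin{equation}\label{after}
\PP[\eta>u,\ |Y_u-C|\le r]\le\PP[\rho_n>u,\ |Y_u|\le r].
\end{equation}
At $u=s$ the right side of \eqref{after} is $1$.

Assume \eqref{after} at $u$, and let $t^{(n)}=u$. Put $q=q_t(u)$ and
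$\psi(y)=\PP[|qy+V_t(u)|\le r]$. The pdf of $V_t(u)$ is even and
non-increasing on $[0,\infty)$, so a window of length $2r$ loses mass as it
slides away from zero. Hence each nonempty level set $\{\psi\ge\lambda\}$,
$\lambda>0$, is a compact interval centered at zero. Apply \eqref{after}
to these intervals, with $C/q$ in place of $C$, and integrate over
$\lambda$. This gives the second inequality in
\begin{align*}
\PP[\eta\ge t,\ |Y_t-C|\le r]
&\le\EE[\psi(Y_u-C/q);\,\eta>u]\\
&\le\EE[\psi(Y_u);\,\rho_n>u]=H_n(t,r).
\end{align*}
The other two steps use \eqref{step} and the independence of $V_t(u)$ from
$\cF_u$. This proves \eqref{before}. If $t\in\cD_n$, then also
$\PP[\eta>t]\le G(t)=H_n(t,b_n(t))$, so
\begin{align*}
\PP[\eta>t,\ |Y_t-C|\le r]&\le H_n\big(t,\min\{r,b_n(t)\}\big)\\
&=\PP[\rho_n>t,\ |Y_t|\le r].
\end{align*}
This is \eqref{after} at $t$.
\end{proof}

\begin{lemma}[Monotone limit]\label{limit}
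The thresholds $b_n$ increase to an lsc function $a$. The time
$\sigma\triangleq\inf\{t>s\colon|Y_t|\ge a(t)\}$ satisfies, for all $t>s$
and $r\ge0$,
\begin{equation}\label{conclusion}
\PP[\sigma>t]=G(t),\quad H_n(t,r)\to\PP[\sigma>t,\,|Y_t|\le r].
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{compare} with $\eta=\rho_{n+1}$ and $C=0$ gives
$H_{n+1}\le H_n$. Hence $b_n$ increases to a limit $a$. By Fatou's lemma
and path continuity, $H_n$ is upper semicontinuous in $(t,r)$. So the
epigraph $\{(t,r)\colon H_n(t,r)\ge G(t)\}$ of $b_n$ is closed, and $b_n$
and $a$ are lsc.

Fix $t>s$. Put $A_n=\{\rho_n\ge t\}$ and
\[
A=\{\sigma>t\}=\{|Y_v|<a(v)\text{ for all }v\in(s,t]\}.
\]
We show that $\PP[A\setminus A_n]\to0$ and that $\PP[A]\ge G(t)$. Since
$\PP[A_n]\to G(t)$, it follows that $\PP[A\triangle A_n]\to0$, which gives
\eqref{conclusion}.

\emph{First claim.} Let $s<u<t$. On $A$, the compact sets
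$\{v\in[u,t]\colon|Y_v|\ge b_n(v)\}$ decrease to the empty set. They are
therefore empty for large $n$, and then $\rho_n\notin[u,t]$. Also
$\PP[\rho_n<u]\le1-G(u)$ by \eqref{match}. Thus
$\limsup_n\PP[A\setminus A_n]\le1-G(u)$, and we let $u\downarrow s$.

\emph{Second claim.} For each $v\in(s,t]$, \eqref{match} and $b_n\le a$
give
\[
\PP[A_n,\ |Y_v|>a(v)]\le G(v^{(n)})-G(v)\to0.
\]
By the union bound,
\begin{equation}\label{weak}
\PP[|Y_v|\le a(v)\text{ for all }v\in S]\ge G(t)
\end{equation}
for every finite $S\subset(s,t]$, and hence for every countable one.
Choose $S$ so that the points $(v,a(v))$, $v\in S$, are dense in the graph
of $a$ in $(s,t]\times[0,\infty]$. By path continuity, \eqref{weak} then
holds with $S=(s,t]$.

It remains to make the inequalities in \eqref{weak} strict. Fix
$u\in(s,t)$ and condition on the path $\{V_v(u)\}_{v\ge u}$. The numbers
$y$ such that
\[
|q_v(u)y+V_v(u)|\le a(v)\quad\text{for all }v\in[u,t]
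\]
form an interval. At its interior points all these inequalities are
strict, because $q_v(u)\ne0$. By Lemma~\ref{tools}, $Y_u$ is independent
of the conditioned path. Since $Y_u$ has a pdf, it is almost surely not an
endpoint of the interval. Letting $u\downarrow s$ along a sequence yields
$\PP[A]\ge G(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Fix $i$, condition on $\tau_i=s$, and take
$G(t)=\PP[\tau_{i+1}>t|\tau_i=s]$. By (vi), $G$ is continuous and
$G(s)=1$. Apply Lemma~\ref{compare} with $\eta=\tau_{i+1}$ and
$C=\xi-m_t(X_s,s)$, and let $n\to\infty$. By Lemma~\ref{limit}, for $t>s$,
\begin{equation}\label{peaked}
\PP[\tau_{i+1}>t,\ |X_t-\xi|\le r]\le\PP[\sigma>t,\ |Y_t|\le r].
\end{equation}
Subtract both sides from $G(t)$ and integrate against $2r\,dr$ to obtain
\begin{equation}\label{one}
\EE[Y_t^2;\,\sigma>t]\le\EE[(X_t-\xi)^2;\,\tau_{i+1}>t].
\end{equation}
This is trivially true at $t=s$ as well.

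Let $a_i(t,s)$ be the threshold $a(t)$ just constructed, and put
$a_i(s,s)=1$. It is determined by $G$ and the law of $Y$. The recursion
\eqref{bn} and the pointwise limit preserve measurability, so $a_i$ is
Borel in $(t,s)$. Define $\{\sigma_i\}$ by \eqref{threshold}.

Given $\cF_{\sigma_i}$, with $\sigma_i=s$, the innovation has the law of
$Y$. So $\sigma_{i+1}$ has the survival function $G$. This proves (v) and
(vi), and part 1) follows by induction on $i$. Averaging \eqref{one} over
the common law of $\sigma_i$ and $\tau_i$, restricted to $s\le t$, proves
part 2).

By part 1), $\EE[N_t]=\sum_{i\ge1}\PP[\tau_i<t]$ is the same for both
policies. It is finite for $t<T$, so under either policy the sampling
intervals partition $[0,T)$. On $\{\tau_i\le t<\tau_{i+1}\}$, the estimate
\eqref{mmse} coincides with an $\cF_{\tau_i}$-measurable variable, which
we take as $\xi$. Summing \eqref{dominate} over $i$ shows that the
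threshold policy has no larger mean-square error at any time $t$.
Integrating \eqref{dominate} over $t$ and using part 1) shows that it
inherits (iv).\hfill$\square$

\section{Proof of Corollary~\ref{decoder}}\label{pfdecoder}
Given $\cF_{\sigma_i}$, the innovation $Y$ has the same law as $-Y$ by
Lemma~\ref{tools}, and the event $\{t<\sigma_{i+1}\}$ depends only on
$|Y|$. Hence $\EE[Y_t;\,t<\sigma_{i+1}|\cF_{\sigma_i}]=0$ on
$\{\sigma_i\le t\}$, and \eqref{mmse} equals
$m_t(X_{\sigma_i},\sigma_i)$.\hfill$\square$

\section{Proof of Corollary~\ref{overshoot}}\label{pfovershoot}
Condition on $\sigma_i=s$, and write $\sigma=\sigma_{i+1}$ and
$a=a_i(\cdot,s)$. By (vi), $\sigma>s$ almost surely. On $\{\sigma<T\}$ we
have $|Y_\sigma|\ge a(\sigma)$ because $a$ is lsc. If the inequality is
strict, there are rationals $r$ and $u\in(s,\sigma)$ with
$a(\sigma)<r<|Y_v|$ for all $v\in[u,\sigma]$. Since $a(v)>|Y_v|$ before
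$\sigma$, it follows that $\sigma=\inf\{v\ge u\colon a(v)<r\}$. As $u$ and
$r$ range over the rationals, these infima form a deterministic countable
set. By (vi), $\sigma$ takes a finite value in this set with probability
zero.\hfill$\square$

\end{document}
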